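\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bq}{/\!\!/}

\begin{document}

\begin{center}
\textbf{A short proof of the classification of compact simply connected biquotients in dimension 6 and 7}

\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of DeVito's classification of compact simply connected biquotients of dimension $6$ and $7$. A bound on the codimension of the orbits of a two-sided action takes the place of the general structure theory of biquotients, and no earlier classification of biquotients is used.
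\end{abstract}

\section{Introduction}

Let $G$ and $H$ be compact Lie groups and let $f=(f_1,f_2):H\to G\times G$ be a homomorphism with finite kernel. Then $H$ acts on $G$ by $h\ast g=f_1(h)gf_2(h)^{-1}$. The action is \textit{effectively free} if every element which has a fixed point acts trivially. In that case the orbit space $G\bq H$ is a closed manifold, called a \textit{biquotient}.

Biquotients are one of the main sources of manifolds of non-negative sectional curvature. They include the exotic sphere $Sp(2)\bq Sp(1)$ of Gromoll and Meyer \cite{GM}, as well as Eschenburg's spaces $SU(3)\bq S^1$ and his inhomogeneous flag manifold $SU(3)\bq T^2$ \cite{Es1,Es2}. Totaro \cite{To} developed a structure theory for simply connected biquotients, and Kapovitch and Ziller \cite{KZ} determined those with singly generated rational cohomology. Building on this work, DeVito classified the simply connected biquotients of dimension $4$ and $5$ in \cite{DeV1}, and those of dimension $6$ and $7$ in \cite{DeV2}.

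We use the terminology of \cite{DeV2}. A biquotient $G\bq H$ is \textit{reduced} if $G$ is simply connected, $H$ is connected, and no simple factor of $H$ is transitive on a simple factor of $G$. Every compact simply connected biquotient has such a description \cite[Lemma 3.3]{To}. A biquotient is \textit{decomposable} if $G=G'\times G''$ and $H=H'\times H''$, where $H'$ acts trivially on $G''$, both $G'\bq H'$ and $G''\bq H''$ are biquotients of positive dimension, and $G\bq H$ is the associated $G'\bq H'$ bundle over $G''\bq H''$.

Our purpose is to give a simpler proof of the two main theorems of \cite{DeV2}.

\begin{theorem}[DeVito]\label{ThmA}
A reduced compact simply connected biquotient of dimension $6$ is diffeomorphic to one of the following:

a) a homogeneous space, or Eschenburg's inhomogeneous flag manifold $SU(3)\bq T^2$;

b) a decomposable biquotient;

c) a quotient $S^5\times_{T^2}S^3$ or $(S^3)^3\bq T^3$.
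\end{theorem}

\begin{theorem}[DeVito]\label{ThmB}
A reduced compact simply connected biquotient of dimension $7$ is diffeomorphic to one of the following:

a) a homogeneous space, an Eschenburg space $SU(3)\bq S^1$, or the Gromoll-Meyer sphere $Sp(2)\bq Sp(1)$;

b) a decomposable biquotient;

c) a quotient $S^5\times_{S^1}S^3$, $(SU(3)/SO(3))\times_{S^1}S^3$, or $(S^3)^3\bq T^2$.
\end{theorem}

In both theorems, the actions on spheres in c) are linear. The proof also shows the following. If $H$ is not transitive on any simple factor of $G$, which is Totaro's normalization, then in b) the given description $G\bq H$ is itself decomposable. The only exception is the $6$-manifold
\begin{equation}\label{N}
N=\{\diag(p,p)\}\backslash Sp(2)/\{\diag(t,1)\},\qquad p\in Sp(1),\ t\in S^1.
\end{equation}
This example is the reason that b) has to be read up to diffeomorphism. Indeed, $Sp(2)$ is simple, $b_2(N)=1$, and $N\cong\Delta SO(2)\backslash SO(5)/SO(3)$ is not diffeomorphic to a homogeneous space \cite[Section 3]{KZ}. It is an $S^2$ bundle over $S^4$, and such bundles are counted under b) in \cite{DeV2}. That paper goes on to list individual actions and many diffeomorphism types; we do not revisit those further results.

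The proof in \cite{DeV2} begins by listing the possible rational homotopy groups. It then applies Totaro's theorem on the degrees contributed by a simple factor of $G$ \cite[Theorem 4.8]{To}, which rests on Onishchik's classification of subgroups with the same maximal degree. The remaining cases are settled with the classifications in \cite{KZ}, \cite{Es2} and \cite{DeV1}. We use none of these results, and we do not need the degrees of the simple groups. Our inputs are a general theorem of Friedlander and Halperin and standard facts about compact Lie groups.

The main new step is Proposition \ref{key}. If a simple factor $G_i$ of $G$ contributes only to $\pi_3(G\bq H)\otimes\Q$, then \textit{every} orbit in $G_i$ has codimension at most $3$, and this quickly forces $G_i$ to be $SU(2)$ or $SU(3)$. Any other factor uses up at least four of the seven available dimensions. So the problem reduces to the case where $G$ is simple, and there it comes down to the eight pairs of simple groups $L\subset G$ of codimension at most $7$.

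Several ideas are taken from earlier work. The orbit bound, Proposition \ref{orbit}, is a quantitative form of the transitivity criterion in \cite[Lemma 4.5]{To} and \cite[Lemma 1.4]{KZ}, where it is credited to Wilking. Comparing the two sides of the action on $\pi_3$ follows \cite[Lemma 4.1]{To}. The treatment of $SU(2)$ factors, and the use of an isotropy group $SO(3)$ to rule out twisted conjugation, follow \cite{DeV2,DeV3}. The facts we need about $SU(3)$ and $Sp(2)$ are due to Eschenburg \cite{Es2} (see also \cite{Zi}), and we include direct proofs.

Section \ref{prelim} collects the preliminaries. In Section \ref{pairs} we determine the possible groups, and in Section \ref{analysis} we identify the quotients.

\section{Preliminaries}\label{prelim}

\subsection{Background on biquotients}

Throughout, $G=G_1\times\cdots\times G_m$ is simply connected with simple factors $G_i$, and $H$ is connected. Hence $M=G\bq H$ is simply connected. After passing to a finite cover, $H=H_{ss}\times T^k$, where $H_{ss}$ is a product of simply connected simple groups.

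Conjugating $f_1$ and $f_2$ separately, or interchanging them, gives an equivalent action. A subgroup of $H$ has a fixed point iff the restrictions of $f_1$ and $f_2$ to it are conjugate. An element $h$ acts trivially iff $f_1(h)=f_2(h)\in Z(G)$, so the ineffective kernel is finite.

\begin{proposition}\label{basic}
Suppose $H$ acts effectively freely on $G$.

(1) If $G=G'\times G''$ and a closed subgroup $K\subseteq H$ fixes a point of $G''$, then $K$ acts effectively freely on $G'$.

(2) If $H=H'\times H''$, then $H''$ acts effectively freely on $G\bq H'$.

In both cases the ineffective kernel is finite.
\end{proposition}

\begin{proof}
In (1), an element of $K$ with a fixed point on $G'$ has one on $G$. In (2), if $h''$ has a fixed point on $G\bq H'$, then some $(h',h'')$ has one on $G$. Either way we obtain an element of the ineffective kernel of $H$.
\end{proof}

Call $G\bq H$ \textit{strongly reduced} if $H$ is not transitive on any $G_i$. As in \cite[Lemma 3.3]{To}, this can always be arranged. Indeed, suppose $G=G'\times G_m$ and $H$ is transitive on $G_m$ with isotropy group $K$. Then $K$ is connected, because $G_m$ is simply connected, and $G\bq H\cong G'\bq K$. Now repeat.

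For groups of rank two we use the following test.

\begin{proposition}\label{dettest}
Suppose $T^2$ acts effectively freely on a group $G$ of rank $2$, and $f_1,f_2$ take values in a maximal torus $T_G$. For each $\omega$ in the Weyl group, the kernel of the homomorphism $T^2\to T_G$, $x\mapsto f_1(x)\,\omega(f_2(x))^{-1}$, is the ineffective kernel. In particular, the absolute value of its determinant is non-zero and independent of $\omega$.
\end{proposition}

\begin{proof}
An element of this kernel has a fixed point, so acts trivially. Conversely, if $x$ acts trivially, then $f_1(x)=f_2(x)$ is central, so $x$ lies in the kernel. The order of the kernel is the absolute value of the determinant.
\end{proof}

\subsection{Rational homotopy theory}

We write $\pi_\ast(X)_\Q$ for $\pi_\ast(X)\otimes\Q$. For a compact connected Lie group $G$, the ring $H^\ast(G;\Q)$ is the exterior algebra on the space $P_G$ of primitive classes. This space is dual to $\pi_\ast(G)_\Q$ and lies in odd degrees, and the degrees of a basis add up to $\dim G$. If $G$ is simple, then $\pi_3(G)_\Q\cong\Q$, and a non-trivial homomorphism between simple groups is non-zero on this group. See, for example, \cite{On}.

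Let $\tau:H\to G$ be the orbit map $\tau(h)=f_1(h)f_2(h)^{-1}$. On homotopy groups, $\tau_\ast=f_{1\ast}-f_{2\ast}$. The principal bundle $G\to M$ gives exact sequences
\begin{equation}\label{les}
0\to\pi_{2j}(M)_\Q\to\pi_{2j-1}(H)_\Q\xrightarrow{\ \tau_\ast\ }\pi_{2j-1}(G)_\Q\to\pi_{2j-1}(M)_\Q\to0 .
\end{equation}
Thus $\pi_\ast(M)_\Q$ is finite dimensional, and the following theorem applies \cite{FH}; see also \cite[Section 32]{FHT}.

\begin{theorem}[Friedlander, Halperin]\label{FH}
Let $M^n$ be a closed simply connected manifold with $\dim\pi_\ast(M)_\Q<\infty$. Let the degrees of a homogeneous basis of $\pi_\ast(M)_\Q$ be $2a_1\geq\cdots\geq2a_q$ and $2b_1-1\geq\cdots\geq2b_p-1$. Then
$$n=\sum_{i=1}^p(2b_i-1)-\sum_{j=1}^q(2a_j-1).$$
Moreover, for any choice of $r$ of the $a_j$, at least $r$ of the $b_i$ are sums of two or more of the chosen numbers, with repetition allowed.
\end{theorem}

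Choosing $a_1,\dots,a_r$ shows that $q\leq p$ and that $b_r\geq2a_r$ for all $r\leq q$. In the resulting formula
$$n=\sum_{i\leq q}2(b_i-a_i)+\sum_{i>q}(2b_i-1),$$
every term is therefore at least $2$, and every term with $b_i\geq3$ is at least $4$. So
\begin{equation}\label{cost}
n\geq 2u+4v,\quad\text{where}\quad u=\dim\pi_3(M)_\Q,\quad v=\sum_{j\geq3}\dim\pi_{2j-1}(M)_\Q .
\end{equation}

The next proposition does not assume that the action is free.

\begin{proposition}\label{orbit}
Let a compact connected group $K$ act on $G$ through a homomorphism $(f_1,f_2):K\to G\times G$. Let $c$ be the sum of the degrees of a homogeneous basis of the cokernel of $\tau_\ast:\pi_\ast(K)_\Q\to\pi_\ast(G)_\Q$. Then every orbit has codimension at most $c$.
\end{proposition}

\begin{proof}
For $x\in P_G$ we have $\tau^\ast x=f_1^\ast x-f_2^\ast x\in P_K$, and $\tau^\ast:P_G\to P_K$ is dual to $\tau_\ast$. Let $x_1,\dots,x_r$ be a homogeneous basis of a complement to its kernel. The $\tau^\ast x_i$ are linearly independent generators of the exterior algebra $H^\ast(K;\Q)$, so $\tau^\ast(x_1\cdots x_r)\neq0$. This class has degree $\dim G-c$. For any $g\in G$, the map $x\mapsto x\ast g$ from $K$ to $G$ is homotopic to $\tau$ and factors through the orbit of $g$. Hence that orbit has non-zero cohomology in degree $\dim G-c$.
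\end{proof}

\subsection{Subgroups of small codimension}

If a simple group $G$ has a closed subgroup of codimension $c>0$, then it acts by isometries, with finite kernel, on a connected Riemannian $c$-manifold. Therefore \cite[Chapter II]{Ko}
\begin{equation}\label{isom}
\dim G\leq c(c+1)/2 .
\end{equation}

Table \ref{table} recalls eight familiar transitive actions on spheres. In each, $G$ is transitive on the unit sphere $S^c$ of a representation $V$ over $\mathbb{F}=\R$, $\C$ or $\mathbb{H}$. The isotropy group $G_x$ of a unit vector $x$ is isomorphic to $L$, and its fixed subspace is $x\mathbb{F}$.

\begin{table}[h]
\caption{Simple subgroups of codimension at most $7$}\label{table}
\begin{center}
\begin{tabular}{|c|c|c|c||c|c|c|c|}
\hline
$c$&$G$&$L$&$V$&$c$&$G$&$L$&$V$\\
\hline\hline
5&$SU(3)$&$SU(2)$&$\C^3$&7&$Sp(2)$&$Sp(1)$&$\mathbb{H}^2$\\
5&$SU(4)$&$Sp(2)$&$\R^6$&7&$SU(4)$&$SU(3)$&$\C^4$\\
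6&$\mathbf{G}_2$&$SU(3)$&$\R^7$&7&$Spin(7)$&$\mathbf{G}_2$&$\R^8$\\
6&$Spin(7)$&$SU(4)$&$\R^7$&7&$Spin(8)$&$Spin(7)$&$\R^8$\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{proposition}\label{small}
Let $L\to G$ be a non-trivial homomorphism of simply connected simple groups, and suppose $c=\dim G-\dim L$ satisfies $1\leq c\leq7$. Then $(G,L)$ appears in Table \ref{table}. If $L$ has rank at least $2$, then, up to an automorphism of $G$, the homomorphism is an isomorphism onto some $G_x$.
\end{proposition}

\begin{proof}
By \eqref{isom}, $\dim G\leq28$. The simple groups in this range are
$$SU(2),\ SU(3),\ Sp(2),\ \mathbf{G}_2,\ SU(4),\ Spin(7),\ Sp(3),\ SU(5),\ Spin(8),$$
of dimensions $3,8,10,14,15,21,21,24,28$. The pairs with $c\leq 7$ which satisfy \eqref{isom} are those in the table, together with those obtained by replacing $Spin(7)$ with $Sp(3)$. The latter do not occur: $\mathbf{G}_2$ and $SU(4)$ have no non-trivial representation on $\mathbb{H}^3$, and $Sp(3)$ has none on $\R^8$.

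Suppose $L$ has rank at least $2$, and restrict $V$ to $L$. In the order of the table, the only non-trivial possibilities have irreducible summands of $\mathbb{F}$-dimensions $5+1$, $6+1$, $6+1$, $3+1$, $7+1$ and, for $L=Spin(7)$, either $7+1$ or $8$. Triality carries the last possibility to $7+1$. So $L$ fixes a unit vector $x$. As $G_x$ is simply connected and has the same dimension as $L$, the map $L\to G_x$ is an isomorphism.
\end{proof}

\section{\texorpdfstring{Listing the pairs $(G,H)$}{Listing the pairs (G,H)}}\label{pairs}

In this section we prove the following.

\begin{theorem}\label{shape}
Let $G\bq H$ be strongly reduced, of dimension $6$ or $7$. Then $G$ is $SU(2)^m$ with $m\leq3$, or $G_1$, or $G_1\times SU(2)$, where $G_1$ is simple of rank at least $2$.
\end{theorem}

We first describe $H$ when $G$ is simple, allowing dimensions $4$ and $5$ for later use.

\subsection{Simple groups}

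\begin{proposition}\label{simple}
Suppose $G$ is simple of rank at least $2$, and $M=G\bq H$ has dimension $n$ with $4\leq n\leq7$. Then one of the following holds.

(1) $G=SU(3)$, and $H$ is $S^1$ or $T^2$.

(2) $H$ is semisimple and $n=4$.

(3) $H=L$, or $H=L\times S^1$ and $n$ is even, where $(G,L)$ appears in Table \ref{table}.
\end{proposition}

\begin{proof}
Let $H$ have $s$ simple factors. By \eqref{les}, $\dim\pi_2(M)_\Q=k$ and $\dim\pi_4(M)_\Q=s-1+u$. By \eqref{cost}, $v\leq1$. In the notation of Theorem \ref{FH},
$$k+(s-1+u)\leq q\leq p\leq u+1 .$$
So $k+s\leq2$. If $k+s=2$, then equality holds throughout, and $n$ is even because $p=q$.

If $s=0$, then $\dim G=n+k\leq9$, which gives (1). If $s=1$, then $\dim G-\dim H_{ss}=n+k\leq7$, since $n$ is even when $k=1$. Proposition \ref{small} then gives (3).

If $s=2$, then $k=0$ and every $a_i$ equals $2$. Since $p=q$, every $b_i$ is at least $4$. So $M$ is rationally $3$-connected with $\pi_4(M)_\Q\neq0$, and hence $H_4(M;\Q)\neq0$. As $n\leq7$, Poincar\'e duality forces $n=4$.
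\end{proof}

Up to conjugacy, there are three non-trivial homomorphisms $Sp(1)\to Sp(2)$. They are $\rho_{1,0}(p)=\diag(p,1)$, $\rho_{1,1}(p)=\diag(p,p)$, and the irreducible representation $\rho_{3,1}$. On a maximal torus, $\rho_{a,b}(z)=\diag(z^a,z^b)$.

\begin{proposition}\label{Laction}
In case (3) of Proposition \ref{simple}, the manifold $X=G\bq L$ is one of the following.

(1) $X$ is the sphere $S^c$. For any extension of $f|_L$ to a homomorphism $L\times K\to G\times G$, the induced action of $K$ on $X$ is linear.

(2) $X=SU(3)/SO(3)$, and $H=L$.

(3) $G=Sp(2)$. Either $L$ acts on one side by $\rho_{1,1}$ or $\rho_{3,1}$, or it acts by $(\rho_{1,1},\rho_{1,0})$ and $X$ is the Gromoll-Meyer sphere.
\end{proposition}

\begin{proof}
Suppose first that $f_1$ and $f_2$ are both non-trivial on $L$. They are not conjugate, since $L$ has no fixed point.

If $L$ has rank at least $2$, then both induce isomorphisms on $\pi_3$, by Proposition \ref{small} and because $c\geq5$. In a simply connected simple group, the homomorphisms from $SU(2)$ which induce an isomorphism on $\pi_3$ form one conjugacy class, that of the long root subgroups \cite[Section 2]{Dy}. So $f_1$ and $f_2$ are conjugate on a long root subgroup of $L$. That subgroup then has a fixed point, which is impossible.

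If $(G,L)=(SU(3),SU(2))$, the two non-trivial homomorphisms send $z$ to $\diag(z,\overline z,1)$ and to $\diag(z^2,\overline z^2,1)$. For $z$ of order $3$, these are conjugate and not central. If $(G,L)=(Sp(2),Sp(1))$, then $\rho_{3,1}(z)$ is conjugate to the non-central element $\rho_{1,0}(z)$ for $z$ of order $3$, and to the non-central element $\rho_{1,1}(z)$ for $z$ of order $4$. Each of these contradicts effective freeness. Only the Gromoll-Meyer action remains.

Now suppose $L$ acts on one side, say on the right. Apart from $SO(3)\subset SU(3)$ and the cases in (3), we have $f_2(L)=G_x$. Identify $X$ with $S^c$ by $gG_x\mapsto gx$. For $h\in K$, the element $f_2(h)$ centralizes $G_x$, so $f_2(h)^{-1}x=x\lambda$ for some $\lambda\in\mathbb{F}$. Then $h$ acts by $y\mapsto f_1(h)y\lambda$, which is linear over $\R$.

Finally, suppose $X=SU(3)/SO(3)$ and $H=L\times S^1$. The centralizer of $SO(3)$ is finite, so the circle acts only on the left. We may write it as $\diag(z^{m_1},z^{m_2},z^{m_3})$ with $\sum m_i=0$ and $\gcd(m_1,m_2,m_3)=1$. Some $m_i$ differs from $\pm1$, so the circle contains a matrix other than the identity with eigenvalue $1$. This matrix is not central and is conjugate into $SO(3)$, a contradiction.
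\end{proof}

\subsection{The general case}

Let $G\bq H$ be strongly reduced, and let $C_i$ be the cokernel of the map $\pi_\ast(H)_\Q\to\pi_\ast(G_i)_\Q$ induced by $\tau$. Since $H$ is not transitive on $G_i$, Proposition \ref{orbit} shows that $C_i\neq0$. Call $G_i$ \textit{large} if $C_i$ is non-zero in some degree greater than $3$.

\begin{proposition}\label{key}
If $G_i$ is not large, then either $G_i=SU(2)$, or $G_i=SU(3)$ and $H=H_0\times SU(3)$ with $H_0$ acting trivially on $G_i$.
\end{proposition}

\begin{proof}
In this proof, $f_1$ and $f_2$ denote the components in $G_i$. Assume $G_i\neq SU(2)$, so $\dim G_i\geq8$. By hypothesis $C_i=\pi_3(G_i)_\Q$, so $f_{1\ast}=f_{2\ast}$ on $\pi_3(H)_\Q$. Hence on each simple factor of $H$, the maps $f_1$ and $f_2$ are both trivial or both non-trivial. Let $L$ be the product of the simple factors on which they are non-trivial, and write $H=H_0\times L$.

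The torus factor of $H$ contributes only to $\pi_1$, so the action of $L$ has the same cokernel $C_i$. By Proposition \ref{orbit},
\begin{equation}\label{three}
\text{every $L$-orbit in $G_i$ has codimension at most $3$.}
\end{equation}
In particular $\dim L\geq\dim G_i-3$. Both $f_1$ and $f_2$ have finite kernel on $L$, so their images have codimension at most $3$. By \eqref{isom} they are onto, and so they are isomorphisms $L\to G_i$. The connected group $H_0$ then maps into the center of $G_i$, and acts trivially.

The isotropy group in $L$ of a point $g\in G_i$ is the fixed group of the automorphism $f_1^{-1}\circ\operatorname{Ad}_g\circ f_2$ of $L$. Since $\dim L=\dim G_i$, it has dimension at most $3$ by \eqref{three}. Choose $g$ so that this is a diagram automorphism, possibly the identity. Summing the Chevalley generators $E_\alpha$, $F_\alpha$, $H_\alpha$ over an orbit of simple roots gives three independent fixed vectors for each orbit. So the automorphism is transitive on the nodes of the Dynkin diagram. A connected diagram with at least two nodes and this property is $A_2$. Thus $G_i\cong L\cong SU(3)$.
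\end{proof}

\begin{proof}[Proof of Theorem \ref{shape}]
Let $n\in\{6,7\}$ be the dimension. By \eqref{les}, $\pi_{\mathrm{odd}}(M)_\Q$ surjects onto $\bigoplus C_i$. So $m\leq u+v$, and there are at most $v$ large factors. By \eqref{cost}, $m\leq3$. Moreover, if there is a large factor, then it is the only one and $m\leq2$. It remains to exclude the second alternative in Proposition \ref{key}.

So suppose $G_j=SU(3)$ is not large, and $H=H_0\times SU(3)$ with $H_0$ acting trivially on $G_j$. We claim that the subgroup $SO(3)\subset SU(3)\subset H$ fixes a point in each factor of $G$ isomorphic to $SU(2)$, $Sp(2)$ or $SU(3)$. On the first two, $SU(3)$ acts trivially, by dimension and \eqref{isom}. On the third it is not transitive, so it acts either trivially or by two automorphisms. Every automorphism of $SU(3)$ is inner up to complex conjugation, so any two are conjugate on $SO(3)$. This proves the claim.

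Since $SO(3)$ has no fixed point in $G$, some factor $G_1$ is none of these three groups. It is large by Proposition \ref{key}, so $G=G_1\times G_j$. By Proposition \ref{basic}(1), $H_0\times SO(3)$ acts effectively freely on $G_1$. The biquotient $G_1\bq H_0$ has dimension $n$. By Propositions \ref{simple} and \ref{Laction}, $H_0$ has a simple factor $L$ such that $G_1\bq L$ is a sphere on which $SO(3)$ acts linearly. But a circle in $SO(3)$ fixes a non-zero vector in every representation of $SO(3)$. This contradicts Proposition \ref{basic}(2).
\end{proof}

\section{\texorpdfstring{Analyzing the pairs $(G,H)$}{Analyzing the pairs (G,H)}}\label{analysis}

We now prove Theorems \ref{ThmA} and \ref{ThmB}. We may assume $M=G\bq H$ is strongly reduced, of dimension $n\in\{6,7\}$, and we take the three cases of Theorem \ref{shape} in turn. Two of them use the following observation, which is essentially \cite[Proposition 4.1]{DeV2}.

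\begin{proposition}\label{su2}
On an $SU(2)$ factor of $G$, either $H$ has a fixed point or $H_{ss}$ acts trivially.
\end{proposition}

\begin{proof}
Suppose a simple factor $L$ of $H$ acts non-trivially. It is not transitive, so it acts through two isomorphisms $L\to SU(2)$. These are conjugate, so $L$ has a fixed point. The other factors of $H$ map into the center and act trivially.
\end{proof}

\subsection{\texorpdfstring{Biquotients of $SU(2)^m$}{Biquotients of products of SU(2)}}

By Proposition \ref{su2}, $H_{ss}$ fixes a point of $G$, so it is trivial. Then $n=3m-k$ with $m\leq3$. So $M$ is $S^3\times S^3$, $(S^3)^3\bq T^3$ or $(S^3)^3\bq T^2$, and the torus acts linearly on each $S^3$.

\subsection{Biquotients of a simple group}

We apply Propositions \ref{simple} and \ref{Laction}. If $H=S^1$, then $M$ is an Eschenburg space. If $H=L$, then $M$ is homogeneous or the Gromoll-Meyer sphere. If $H=L\times S^1$, then $n=6$ and $X=G\bq L$ has dimension $7$. When $X=S^7$, the circle acts linearly and effectively freely, so its weights agree up to sign and $M\cong\C P^3$. The two remaining cases are covered by the next two propositions.

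\begin{proposition}\label{su3}
A biquotient $SU(3)\bq T^2$ is diffeomorphic to $SU(3)/T^2$ or to Eschenburg's flag manifold, the quotient by the action
$$(z,t)\ast g=\diag(z,t,zt)\,g\,\diag(1,1,z^2t^2)^{-1}.$$
\end{proposition}

\begin{proof}
Take $f_1$ and $f_2$ diagonal, with weights $\alpha_1,\alpha_2,\alpha_3$ and $\beta_1,\beta_2,\beta_3$ in $\Z^2$. The torus acts on the $(i,j)$ entry of $g$ with weight $w_{ij}=\alpha_i-\beta_j$. Three weights in distinct rows and distinct columns add up to $0$. By Proposition \ref{dettest}, any two of them form a basis of the lattice $\Lambda$ of characters which vanish on the ineffective kernel. We compute determinants with respect to $\Lambda$.

We claim that two of the $\alpha_i$ or two of the $\beta_j$ coincide. Suppose not. For $\{i,i',i''\}=\{j,j',j''\}=\{1,2,3\}$, put $A_i=\alpha_{i'}-\alpha_{i''}\neq0$ and $B_j=\beta_{j'}-\beta_{j''}\neq0$. Then
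$$A_i-B_j=2w_{i'j'}+w_{ij},\qquad A_i+B_j=2w_{i'j''}+w_{ij},$$
so both numbers $\det(w_{ij},A_i)\pm\det(w_{ij},B_j)$ have absolute value $2$. Hence $w_{ij}$ is parallel to exactly one of $A_i$ and $B_j$. In particular, no $A_i$ is parallel to any $B_j$. Since $w_{ij''}-w_{ij'}=B_j$, at most one weight in row $i$ is parallel to $A_i$. Likewise, at most one weight in column $j$ is parallel to $B_j$. This accounts for at most six of the nine weights, a contradiction.

So we may assume $\beta_1=\beta_2$. Put $x_i=w_{i1}=w_{i2}$, so that $w_{i3}=x_i-(x_1+x_2+x_3)$. Any two of the $x_i$ form a basis of $\Lambda$, so $x_3=\pm x_1\pm x_2$. If $x_1+x_2+x_3=0$, the action is by left multiplication and the quotient is $SU(3)/T^2$. Otherwise $x_3=x_1+x_2$ after renumbering, and we have the stated action.
\end{proof}

\begin{proposition}\label{sp2}
Suppose $H=Sp(1)\times S^1$ acts on $Sp(2)$, with $Sp(1)$ acting as in Proposition \ref{Laction}(3). Then $M$ is $Sp(2)/U(2)$ or the manifold $N$ of \eqref{N}, and $N$ is diffeomorphic to a decomposable biquotient.
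\end{proposition}

\begin{proof}
The identity components of the centralizers of $\rho_{3,1}$, $\rho_{1,1}$ and $\rho_{1,0}$ are $\{I\}$, $SO(2)$ and $\{1\}\times Sp(1)$, respectively. So, after conjugation, the maximal torus $\{(z,t)\}$ of $H$ acts in one of the following ways, with $a,b,e\in\Z$. The Weyl group acts by signed permutations, and the last column lists some of the determinants in Proposition \ref{dettest}.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$Sp(1)$ acts by&$f_1(z,t)$&$f_2(z,t)$&determinants\\
\hline\hline
$(\rho_{3,1},1)$&$\diag(z^3,z)$&$\diag(t^a,t^b)$&$a\pm3b,\ \ 3a\pm b$\\
$(\rho_{1,1},\rho_{1,0})$&$\diag(zt^e,zt^{-e})$&$\diag(z,t^b)$&$-e,\ \ -3e\pm2b$\\
$(\rho_{1,1},1)$&$\diag(zt^e,zt^{-e})$&$\diag(t^a,t^b)$&$-2e\pm a\pm b$\\
\hline
\end{tabular}
\end{center}
In each row, the determinants must have the same non-zero absolute value. In the first row, equality gives $ab=0$ and $a^2=b^2$, so they all vanish. In the second, it gives $6|e|\leq|3e+2b|+|3e-2b|=2|e|$, so again they vanish. In the third, it gives $ab=ae=be=0$. If $e\neq0$, then $M=Sp(2)/U(2)$. If $e=0$, then exactly one of $a$ and $b$ is non-zero, and $M=N$.

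Finally, let $S^1\times Sp(1)^2$ act on $Sp(1)\times Sp(2)$ by
$$(t,p,q)\ast(r,g)=\big(qrt^{-1},\ \diag(p,p)\,g\,\diag(q,1)^{-1}\big).$$
The action of $Sp(1)^2$ on $Sp(2)$ is free, with quotient $S^7/Sp(1)=S^4$. So this is a decomposable biquotient, with fiber $S^2$ and base $S^4$. The action on the first factor is transitive with isotropy group $\{q=t\}$, so the quotient is $N$.
\end{proof}

\subsection{\texorpdfstring{Biquotients of $G_1\times SU(2)$}{Biquotients of G1 x SU(2)}}

Suppose first that $H$ fixes a point of $SU(2)$. Then $H$ acts effectively freely on $G_1$, and an element which acts trivially on $G_1$ acts trivially on $G$. So $G\bq H$ is decomposable, with fiber $S^3$ and base $G_1\bq H$.

Otherwise, $H_{ss}$ acts trivially on $SU(2)$ by Proposition \ref{su2}. Thus
$$M=X\times_{T^k}S^3,\qquad X=G_1\bq H_{ss},$$
where $T^k$ acts linearly on $S^3$ without fixed points. After conjugating $T^k$ into the diagonal matrices on both sides, the orbit of $I\in SU(2)$ is a circle. The identity component of its isotropy group is $K=H_{ss}\times T^{k-1}$. By Proposition \ref{basic}(1), $G_1\bq K$ is a biquotient, and its dimension is $n-2\in\{4,5\}$.

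We apply Proposition \ref{simple} to $G_1\bq K$. Case (1) has dimension at least $6$, so it does not occur.

In case (2), we have $k=1$, and $X$ is a closed simply connected $4$-manifold. Since $\chi(X)\geq2$, the circle has a fixed point on $X$. An element of the circle which fixes a point of $S^3$ therefore fixes a point of $X\times S^3$. By Proposition \ref{basic}(2), it acts trivially on both factors. So $G\bq H$ is decomposable, with fiber $X$ and base $SU(2)\bq S^1=S^2$.

In case (3), $\dim X=n+k-3$ is at least $5$, by Table \ref{table}. If $k=1$, this forces $n=7$ and $\dim X=5$. By Proposition \ref{Laction}, $M$ is then $S^5\times_{S^1}S^3$ or $(SU(3)/SO(3))\times_{S^1}S^3$. If $k=2$, then $n-2$ is even, so $n=6$ and $\dim X=5$. Here $K\neq H_{ss}$, so Proposition \ref{Laction} gives $X=S^5$ and $M=S^5\times_{T^2}S^3$. In both cases the torus acts linearly on $S^5$.

This completes the proof of Theorems \ref{ThmA} and \ref{ThmB}. \qed

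\end{document}
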